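\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\X}{\mathcal X}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{applemma}{Lemma}
\renewcommand{\theapplemma}{A.\arabic{applemma}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{The homotopy problem for $1$-harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the total variation of maps from a closed Riemannian manifold of dimension at least two into a closed manifold of non-positive curvature. Under a topological condition on the homotopy class, and for an arbitrary metric on the domain, we prove that the $1$-harmonic flow converges uniformly to a H\"older continuous minimizing $1$-harmonic map. The condition holds for $\pi_1$-injective maps if the fundamental group of the domain has one end. For non-trivial $\pi_1$-injective classes and negatively curved targets, one end is also necessary. If the domain is non-positively curved as well, $\pi_1$-injective minimizers are shown to be Lipschitz, and to be unique in their class when the target is negatively curved.
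\end{abstract}

\tableofcontents

\section{Introduction}

Let $\M$ be a closed, connected, orientable Riemannian manifold of dimension $m\ge2$. Let $\N\subset\R^N$ be a closed, connected submanifold with sectional curvature $K_\N\le0$. The total variation of a map $u\colon\M\to\N$ is
\[
\TV[u]=\int_\M|du|,
\]
where $|\cdot|$ is the Hilbert--Schmidt norm. Its $L^2$ gradient flow is the $1$-harmonic flow
\begin{equation}\label{flow}
u_t=\pi_u(\dv Z),\qquad Z\in\tfrac{du}{|du|},\qquad u(0,\cdot)=u_0 .
\end{equation}
Here $\pi_y$ is the orthogonal projection onto $T_y\N$. The inclusion means that, almost everywhere, $Z\in T^*\M\otimes T_u\N$, $|Z|\le1$ and $\la Z,du\ra=|du|$.

\begin{defn}
A map $u\in C(\M,\N)\cap W^{1,1}$ is \emph{$1$-harmonic} if $\pi_u(\dv Z)=0$ for some $Z\in\frac{du}{|du|}$ with $\dv Z\in L^1(\M,\R^N)$.
\end{defn}

The homotopy problem asks whether a given map $f\colon\M\to\N$ can be deformed into a $1$-harmonic one. For the Dirichlet energy the corresponding question was answered by Eells and Sampson \cite{ES}, and Hartman \cite{Ha} added uniqueness and convergence of the whole flow. For the $p$-energy with $p>1$, see \cite{FR}. None of these results restricts the geometry of $\M$.

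The case $p=1$ was taken up by Giacomelli, {\L}asica and Moll. They proved \cite[Theorem 5, Lemma 6]{GLM} that for Lipschitz $u_0$, problem \eqref{flow} has a unique global \emph{regular} solution. This is a continuous solution with $du$ bounded and $u_t,\dv Z$ square integrable on bounded time intervals. Their construction gives
\begin{equation}\label{growth}
\|du(t)\|_{L^\infty}\le\|du_0\|_{L^\infty}+\kappa_0t,
\end{equation}
where $\kappa_0\ge0$ depends only on the Ricci curvature of $\M$. If that curvature is non-negative, they deduce that a subsequence of $u(t)$ converges to a $1$-harmonic map. This is a rigid situation: harmonic maps are then totally geodesic \cite{ES}, and hence are themselves $1$-harmonic. To our knowledge, the problem has remained open otherwise, even for the class of a diffeomorphism between two hyperbolic surfaces.

The difficulty is that $\TV$ has linear growth and its minimizers tend to jump. For circle-valued maps they are functions of least gradient, whose level sets minimize area \cite{BDG}. On a hyperbolic surface these functions lead to measured laminations rather than to continuous maps \cite{DU}. We show that topology alone can rule out this behaviour. Let $\widehat\M$ be the covering of $\M$ that corresponds to the kernel of $f_*\colon\pi_1(\M)\to\pi_1(\N)$.

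\begin{defn}\label{irr}
A continuous map $f\colon\M\to\N$ is \emph{irreducible} if it is not null-homotopic and one of the following holds:
\begin{itemize}
\item[(a)] the compactly supported cohomology $H^1_c(\widehat\M;\R)$ vanishes;
\item[(b)] $m=2$ and $\ker f_*$ contains no non-contractible simple closed curve.
\end{itemize}
We put $\M'=\widehat\M$ in case (a), and let $\M'$ be the universal covering $\widetilde\M$ in case (b).
\end{defn}

By Poincar\'e duality, (a) says that every closed oriented hypersurface in $\widehat\M$ is null-homologous. If $f_*$ is injective, (a) is equivalent to $\pi_1(\M)$ having one end. In particular, every $\pi_1$-injective map from an aspherical $\M$ is irreducible. Condition (b) is a weak form of the incompressibility familiar from minimal surface theory \cite{SY}.

Our main result is the following. By a \emph{minimizer} we mean a minimizer of $\TV$ among continuous $W^{1,1}$ maps homotopic to $f$.

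\begin{thm}\label{main}
Let $f\colon\M\to\N$ be irreducible.
\begin{itemize}
\item[(i)] There exists a $1$-harmonic map homotopic to $f$, and every such map is a minimizer.
\item[(ii)] There are $\beta\in\,]0,1[$ and $C>0$, depending only on $\M$, $\N$ and the class of $f$, such that every minimizer $u$ satisfies $\|u\|_{C^{0,\beta}}+\|du\|_{L^{1+\beta}}\le C$.
\item[(iii)] For every Lipschitz $u_0$ homotopic to $f$, the regular solution to \eqref{flow} converges uniformly to a $1$-harmonic map as $t\to\infty$.
\end{itemize}
\end{thm}

More is true if $\M'$ contains no closed minimal hypersurface, in the following weak sense due to White \cite{Wh}. A non-empty compact set $\Sigma\subset\M'$ is called \emph{minimal} if, whenever the restriction to $\Sigma$ of a smooth function $h$ has a local maximum at $x$, the sum of the $m-1$ smallest eigenvalues of $\nabla^2h(x)$ is non-positive.

\begin{thm}\label{lip}
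Let $f$ be irreducible and suppose that $\M'$ contains no compact minimal set. Then the minimizers are uniformly Lipschitz. If moreover $K_\N<0$, there is exactly one $1$-harmonic map homotopic to $f$.
\end{thm}

A strictly convex function excludes compact minimal sets. Hence Theorem \ref{lip} applies whenever $K_\M\le0$ and $f$ is $\pi_1$-injective or satisfies (b).

The topological assumption cannot be dropped.

\begin{thm}\label{sharp}
Suppose that $K_\N<0$, that $f_*$ is injective and that $\pi_1(\M)$ has more than one end. Then there is a smooth metric on $\M$ for which no $1$-harmonic map is homotopic to $f$.
\end{thm}

Thus \emph{a non-trivial $\pi_1$-injective class of maps into a closed negatively curved manifold contains a $1$-harmonic map for every metric on $\M$ if and only if $\pi_1(\M)$ has one end.} We do not obtain such a characterization for non-injective classes. We also do not know whether $\|du(t)\|_{L^\infty}$ stays bounded along the flow in the setting of Theorem \ref{lip}.

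Let us comment on related work. Solutions to \eqref{flow} with jumps were constructed for a hyperoctant of the sphere in \cite{GMM} and for curves in \cite{GLM2}. Lipschitz bounds for $\TV$ with an added fidelity term are known, see \cite{Po} for functions and \cite{CMP} for manifold-valued maps. There the regularity is inherited from the datum through the fidelity term, whereas our estimates must survive its removal. Other one-homogeneous energies of maps from surfaces, related to minimal Lagrangian diffeomorphisms, are studied in \cite{TV,BMS}.

The core of the paper is an a priori estimate. As in the gradient bound for minimal graphs \cite{BDM,MS}, $\log|du|$ is a subsolution of a degenerate equation. Here, however, the equation gives no control across a hypersurface on which $du$ concentrates. We add two ingredients. A second Bochner inequality (Lemma \ref{second}) shows that $u$ is almost constant along such a hypersurface. The concentrated part of $du$ then splits into almost closed forms with compact support in $\M'$, and a Poincar\'e inequality of topological origin (Lemma \ref{poincare}) shows that these forms are small.

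Section \ref{sec-app} introduces the approximate system and proves these lemmata. The H\"older and Lipschitz bounds follow in Sections \ref{sec-holder} and \ref{sec-lip}. Theorems \ref{main}, \ref{lip} and \ref{sharp} are proved in Sections \ref{sec-flow}, \ref{sec-unique} and \ref{sec-ends}, respectively. Two auxiliary facts are deferred to the appendix.

\section{The approximate system}\label{sec-app}

Until Section \ref{sec-ends}, $f$ is irreducible. Since $\pi_1(\N)$ is torsion-free, $\M'$ is non-compact. In both cases of Definition \ref{irr} we have $H^1_c(\M';\R)=0$, and every map homotopic to $f$ lifts to a map from $\M'$ into the Hadamard manifold $\widetilde\N$.

Let $\X$ be the space of continuous $f_*$-equivariant maps $\widetilde\M\to\widetilde\N$. Every map homotopic to $f$ has a lift in $\X$, and we use the same letter for both. For $u,g\in\X$, the function $\dist(u,g)$, computed in $\widetilde\N$, and the vector field $Y=Y(u,g)=-\exp_u^{-1}g$ along $u$ descend to $\M$. By the Hessian and Rauch comparison theorems,
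\begin{equation}\label{dY}
\nabla_eY=H\,du(e)-B\,dg(e),\qquad H=H^*\ge I,\quad \|B\|_{\rm op}\le1.
\end{equation}
In particular,
\begin{equation}\label{convex}
\la Z,\nabla Y\ra\ge|du|-|dg|\qquad\text{if }Z\in\tfrac{du}{|du|}.
\end{equation}
Let $E_*$ be the infimum of $\TV$ over $\X\cap W^{1,1}$. By mollification, it equals the infimum over smooth maps in $\X$.

Given a smooth map $u$ and $\eps\in\,]0,1]$, we write
\[
v=(\eps^2+|du|^2)^{1/2},\qquad w=\log v,\qquad Z=\frac{du}{v},\qquad \tau=\nabla_iZ_i=\pi_u(\dv Z).
\]
Indices refer to an orthonormal frame $(e_i)$, repeated indices are summed, and derivatives are covariant. Thus $u_i=du(e_i)$ and $u_{ij}=u_{ji}$.

\begin{defn}
A smooth map $u$ homotopic to $f$ is \emph{admissible} if, for some $\eps\in\,]0,1]$,
\begin{equation}\label{adm}
\int_\M v\le E_*+2,\qquad|\tau|\le\delta,\qquad
\la\nabla_e\tau,du(e)\ra\ge-(\kappa_0+1)|du(e)|\quad\text{for }|e|=1.
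\end{equation}
\end{defn}

The number $\delta\in\,]0,1]$ will be fixed in Lemma \ref{poincare}, and decreased in Section \ref{sec-lip}. Unless stated otherwise, constants depend only on $\M$, $\N$ and the class of $f$, and integrals are taken over $\M$.

\subsection{Uniform bounds}

Let $u$ be admissible. We define
\[
A_{ij}=\delta_{ij}-\la Z_i,Z_j\ra,\qquad|\nabla q|_A^2=A_{ij}q_iq_j,\qquad S^2=|\nabla Z|^2+\frac{\eps^2}{v^2}|\nabla w|^2 .
\]
In pointwise computations we choose the frame so that the matrix $\la Z_i,Z_j\ra$ is diagonal, with entries $\sigma_1\ge\dots\ge\sigma_m$. As $\sum\sigma_j=1-\eps^2/v^2$, we have $0<A\le I$, $\tr A\ge m-1$, and $1-\sigma_j\ge\frac12$ for $j\ge2$. We set
\[
\alpha=(1-\sigma_1)^{1/2},\qquad\ell=v\alpha=\Big(\eps^2+\sum_{j\ge2}|u_j|^2\Big)^{1/2}.
\]
So $\ell$ measures the derivative of $u$ orthogonally to the direction of largest stretch.

\begin{lemma}\label{algebra}
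For every Lipschitz function $q$ we have, almost everywhere,
\begin{gather*}
\alpha|\nabla q|\le|\nabla q|_A,\qquad|dq\wedge du|\le v|\nabla q|_A,\qquad A_{ij}\la u_i,u_j\ra\le2\ell^2,\qquad|u_i\wedge u_j|\le v\ell,\\
|\nabla w|_A^2\le2S^2,\qquad|\nabla\alpha|\le S,\qquad|\nabla\ell|\le3vS.
\end{gather*}
\end{lemma}

\begin{proof}
The first line follows from the diagonal form of $A$ and from the identity
\[
|\nabla q|_A^2=\frac{\eps^2}{v^2}|\nabla q|^2+\sum_{i<j}|q_iZ_j-q_jZ_i|^2 .
\]
Since
\begin{equation}\label{uij}
u_{ij}=v(\nabla_jZ_i+w_jZ_i)
\end{equation}
is symmetric, $w_iZ_j-w_jZ_i=\nabla_jZ_i-\nabla_iZ_j$. This gives the bound on $|\nabla w|_A$. Next, $\alpha$ is the distance of $(\eps/v,Z)$ from the set $\{0\}\times\{\text{rank}\le1\}$, which is invariant under parallel transport. Hence $|\nabla\alpha|\le|\nabla(\eps/v,Z)|=S$. Finally, $|\nabla\ell|\le v|\nabla\alpha|+v\alpha|\nabla w|$.
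\end{proof}

The second formula below is a stationary form of the Bochner identity of \cite{GLM}.

\begin{lemma}\label{first}
We have
\begin{equation}\label{stress}
\nabla_j(vA_{ij})=-\la\tau,u_i\ra,
\end{equation}
\begin{equation}\label{bochner}
\dv(vA\nabla w)\ge vS^2-Cv .
\end{equation}
\end{lemma}

\begin{proof}
Since $vA_{ij}=v\delta_{ij}-\la u_i,Z_j\ra$ and $v_i=\la u_{ij},Z_j\ra$, we get \eqref{stress}. By \eqref{uij}, $vA_{ij}w_j=\la u_j,\nabla_jZ_i\ra$. Differentiating $|Z|^2=1-\eps^2/v^2$ gives
\begin{equation}\label{ZdZ}
\la Z_i,\nabla_jZ_i\ra=\frac{\eps^2}{v^2}w_j .
\end{equation}
Therefore $\dv(vA\nabla w)=vS^2+\la u_j,\nabla_i\nabla_jZ_i\ra$. The Ricci identity reads
\[
\nabla_i\nabla_jZ_i=\nabla_j\tau+R^\N(u_i,u_j)Z_i+Z(\mathrm{Ric}^\M e_j).
\]
As $K_\N\le0$, it follows that for each fixed $j$
\begin{equation}\label{commute}
\la u_j,\nabla_i\nabla_jZ_i\ra\ge\la u_j,\nabla_j\tau\ra-C|u_j|\ge-C|u_j|,
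\end{equation}
where only the last step uses \eqref{adm}. This proves \eqref{bochner}.
\end{proof}

The quantity $S$ contains the curvature of the hypersurfaces along which $du$ may concentrate, so we cannot expect it to be small there. We now isolate a part of $S$ that will be small. Let $\perp$ denote the projection onto the orthogonal complement of $u_1$ in $T_u\N$, and put
\[
P^2=\sum_{j\ge2}\sum_i|(\nabla_jZ_i)^\perp|^2\qquad\text{on }\{\alpha\le\tfrac12\}.
\]

\begin{lemma}\label{second}
The smooth vector field $X_i=A_{jl}\la u_l,\nabla_jZ_i\ra$ satisfies $|X|\le Cv\alpha S$. On $\{\alpha\le\frac12\}$,
\begin{equation}\label{bochner2}
\dv X\ge vP^2-C\alpha v(1+S^2),\qquad|\nabla\ell|\le Cv(P+\alpha S).
\end{equation}
\end{lemma}

\begin{proof}
The bound on $X$ follows from Lemma \ref{algebra}. We have
\[
\dv X=A_{jl}\la u_l,\nabla_i\nabla_jZ_i\ra+A_{jl}\la u_{il},\nabla_jZ_i\ra+(\nabla_iA_{jl})\la u_l,\nabla_jZ_i\ra=:I_1+I_2+I_3 .
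\]
By \eqref{commute}, $I_1\ge-C\sum_j(1-\sigma_j)|u_j|\ge-C\alpha v$. By \eqref{uij} and \eqref{ZdZ},
\[
I_2=v\sum_j(1-\sigma_j)\Big(|\nabla_jZ|^2+\frac{\eps^2}{v^2}w_j^2\Big)\ge v(1-\alpha^2)\sum_{j\ge2}|\nabla_jZ|^2 .
\]
Put $c_{ijl}=\la\nabla_iZ_j,Z_l\ra$. Then $I_3=-v(c_{ijl}+c_{ilj})c_{jil}$. For $l\ge2$ we have $|Z_l|\le\alpha$, so $|c_{ijl}|\le\alpha S$. Since $\eps/v\le\alpha$, \eqref{ZdZ} then gives $|c_{i11}|\le C\alpha S$. Thus $c_{ijl}=O(\alpha S)$ unless $l=1$ and $j\ge2$. Consequently every product $c_{ilj}c_{jil}$ is $O(\alpha S^2)$, and
\[
I_3\ge-v\sum_{i,j\ge2}c_{ij1}c_{ji1}-C\alpha vS^2\ge-v\sum_{j\ge2}\sum_i\la\nabla_jZ_i,Z_1\ra^2-C\alpha vS^2 .
\]
As $Z_1$ is parallel to $u_1$ and $|Z_1|\le1$, the three estimates add up to the first inequality in \eqref{bochner2}.

Where $\alpha\le\frac12$, the largest eigenvalue of $du^*du$ is simple. Hence
\[
\ell\,\ell_i=\sum_{j\ge2}\la u_j,u_{ij}\ra=v\sum_{j\ge2}\big(\la u_j,(\nabla_jZ_i)^\perp\ra+w_j\la u_j,Z_i\ra\big).
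\]
For $j\ge2$ we have $|u_j|\le\ell$, $|\la u_j,Z_i\ra|\le\ell\alpha$ and $w_j^2\le2|\nabla w|_A^2\le4S^2$. The second inequality follows.
\end{proof}

Next comes a mean value inequality of Michael--Simon type \cite{MS}.

\begin{lemma}\label{morrey}
For every $c\in[0,1]$ and every ball $B_R\subset\M$,
\[
\int_{B_R}v^{1+c}\le CR^{m-1}\int_\M v^{1+c}.
\]
\end{lemma}

\begin{proof}
It suffices to consider small $R$. By \eqref{bochner}, $\varphi=v^c$ satisfies $\dv(vA\nabla\varphi)\ge-Cv\varphi$. Let $r$ be the distance from the centre of the ball. Take a smooth non-increasing $\chi$ with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty[$, and put
\[
I(R)=\int\chi(r/R)\varphi v,\qquad\Psi=\int_r^\infty t\chi(t/R)\,dt .
\]
Then $0\le\Psi\le R^2\chi(r/R)$ and $|\nabla\Psi|\le R\chi(r/R)$. Since $A\le I$ and $\tr A\ge m-1$,
\[
-A_{ij}\Psi_{ij}\ge(m-1-CR^2)\chi(r/R)+(r/R)\chi'(r/R).
\]
We multiply by $\varphi v$ and integrate by parts using \eqref{stress}:
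\[
(m-1-CR^2)I-RI'\le\int vA_{ij}\varphi_i\Psi_j-\int\varphi\la\tau,u_i\ra\Psi_i\le CRI .
\]
So $e^{CR}R^{1-m}I(R)$ is non-decreasing for small $R$, which gives the claim.
\end{proof}

Let $r_0$ be one third of the injectivity radius of $\N$.

\begin{lemma}\label{fibres}
Every lift $u'\colon\M'\to\widetilde\N$ of $u$ satisfies
\begin{equation}\label{coarse}
\dist(u'(x),u'(x'))\le C(1+\dist(x,x')).
\end{equation}
Moreover, there is a compact set $K\subset\M'$, independent of $u$, such that for every $y\in\N$ each component of $u^{-1}(B_{r_0}(y))$ lifts isometrically to a subset of $K$.
\end{lemma}

\begin{proof}
Let $B\subset\M'$ be a ball of small fixed radius. By the Poincar\'e inequality, there is $y'\in\widetilde\N$ such that $D=(1+\dist(u',y')^2)^{1/2}$ satisfies $\int_BD\le C$. Let $Y=-\exp_{u'}^{-1}y'$ and $p\ge1$. By \eqref{dY},
\[
\la Z,\nabla(D^{p-1}Y)\ra\ge D^{p-1}|du|^2/v\ge D^{p-1}(|\nabla D|-1).
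\]
We test $\nabla_iZ_i=\tau$ with $\eta D^{p-1}Y$, where $0\le\eta\in C_c^\infty(B)$, and apply the Sobolev inequality. This yields
\[
\|\eta D^p\|_{L^{m/(m-1)}}\le Cp\int_BD^p(\eta+|\nabla\eta|).
\]
Moser's iteration, started at $p=1$, bounds $D$ on $\frac12B$. This implies \eqref{coarse}.

The deck group $\Gamma$ of $\M'$ acts cocompactly. It therefore remains to show that a component $U$ of $u^{-1}(B_{r_0}(y))$ lifts to a set of bounded diameter.

In case (a), loops in $U$ belong to $\ker f_*$, so $U$ has a lift $U'$, and $u'(U')$ has diameter at most $2r_0$. The map $u'$ is equivariant under an injective homomorphism $\rho\colon\Gamma\to\pi_1(\N)$. Choose the lift $u'$ so that it sends a base point into a fixed compact set. By \eqref{coarse}, $\rho$ maps a fixed finite generating set into a fixed finite set, so there are only finitely many possibilities for $\rho$. Let $F$ be a compact fundamental set for $\Gamma$. If $U'$ meets $\gamma_1F$ and $\gamma_2F$, then \eqref{coarse} confines $\rho(\gamma_1^{-1}\gamma_2)$ to a fixed finite set. By injectivity the same is true of $\gamma_1^{-1}\gamma_2$.

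In case (b), the coarea formula gives a regular value $r\in\,]r_0,2r_0[$ of $\dist(u,y)$ whose level set has length at most $C$. Let $V\supset U$ be the corresponding component of $\{\dist(u,y)\le r\}$. Its fundamental group is generated by simple loops. These lie in $\ker f_*$, so they are contractible in $\M$. Hence $V$ lifts to a compact subsurface of the plane $\M'$, enclosed by a Jordan curve of length at most $C$. A deck transformation moves this curve into a fixed closed topological disc, which then contains the lift.
\end{proof}

We can now use the vanishing of $H^1_c(\M';\R)$.

\begin{lemma}\label{poincare}
If $\delta$ is small enough, then every smooth $q\ge0$ that vanishes on $\{v\le2\}$ satisfies
\[
\int qv\le C\int\big(v|\nabla q|_A+qv\ell\big).
\]
\end{lemma}

\begin{proof}
The parameters $r\in\,]0,r_0[$ and $\theta\in\,]0,1[$ will be chosen below, and $C$ does not depend on them. Let $\eta\in C_c^\infty(B_r(y))$ belong to a fixed finite partition of unity on $\N$, and let $U$ be a component of $u^{-1}(B_{r_0}(y))$. It suffices to bound
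\[
J=\int_Uq\,\eta(u)\,v\qquad\text{by a multiple of}\qquad\mathcal E=\int_U\big(v|\nabla q|_A+qv\ell\big).
\]
By Lemma \ref{fibres} we may regard $U$ as a subset of $K$, and $u$ as a map $\M'\to\widetilde\N$ with $u(U)\subset B_{r_0}(y)$, where $y$ now denotes a suitable lift. Choose vector fields $V_a$, $1\le a\le\dim\N$, on $\widetilde\N$ that are orthonormal on $B_{r_0}(y)$ and satisfy $|V_a|+|\nabla V_a|\le C$. Define smooth $1$-forms on $\M'$ by
\[
\omega_a=\mathbf 1_U\,q\,\eta(u)\la V_a(u),du\ra,\qquad z_a=\la V_a(u),Z\ra .
\]
Then $\|\omega_a\|_{L^1}\le J$, and $\|d\omega_a\|_{L^1}\le C_r\mathcal E$ by Lemma \ref{algebra}. Lemma \ref{hodge} provides functions $\Theta_a$, supported in a fixed compact set $K'$, with
\[
\|\omega_a-d\Theta_a\|_{L^1}\le e:=\theta J+C_{r,\theta}\,\mathcal E .
\]
In particular $\|\Theta_a\|_{L^1}\le C\|d\Theta_a\|_{L^1}\le C(J+e)$.

Let $Y=-\exp_u^{-1}y$ and $z=\la Y,Z\ra$. We have $|Y|\le r$ on the support of $\omega_a$, and $|Y|\le C$ on $K'$ by \eqref{coarse}. By \eqref{dY}, $\dv z\ge|du|^2/v-C\delta$ on $K'$. Testing this with $|\Theta_a|$ gives
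\[
\int_{\M'}|\Theta_a|\frac{|du|^2}{v}\le\int_{\M'}|Y||d\Theta_a|+C\delta\|\Theta_a\|_{L^1}\le(r+C\delta)J+Ce .
\]
On the other hand, $|\dv z_a|\le C(|du|^2/v+\delta)$, and $|du|^2/v\ge v/2$ where $q>0$. Therefore
\[
\frac J2\le\sum_a\int_{\M'}\la\omega_a,z_a\ra\le Ce+\sum_a\int_{\M'}|\Theta_a||\dv z_a|\le C(r+\theta+\delta)J+C_{r,\theta}\,\mathcal E .
\]
We conclude by taking $r$, $\theta$ and $\delta$ small.
\end{proof}

\subsection{Existence for the approximate system}

Admissible maps will be obtained by adding a small fidelity term to the functional.

\begin{prop}\label{exist}
Let $g\in\X$ be smooth, $\eps\in\,]0,1]$ and $\lambda>0$. The functional
\[
\mathcal F[u]=\int\Big((\eps^2+|du|^2)^{1/2}+\frac\lambda2\dist(u,g)^2\Big)
\]
has a smooth minimum point $u\in\X$. It satisfies $\tau=\lambda Y(u,g)$ and
\begin{equation}\label{crude}
\la\nabla_e\tau,du(e)\ra\ge\lambda|du(e)|\big(|du(e)|-|dg(e)|\big),\qquad\|du\|_{L^\infty}\le\|dg\|_{L^\infty}+\frac C\lambda .
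\end{equation}
\end{prop}

\begin{proof}
Since $\mathcal F$ is convex along geodesic homotopies, any smooth solution of $\tau=\lambda Y(u,g)$ minimizes it. The first inequality in \eqref{crude} follows from \eqref{dY}. At a maximum point of $v$ we have $\dv(vA\nabla w)\le0$, so the proof of Lemma \ref{first} gives $\lambda|du|(|du|-|dg|)\le C|du|$ there. This is the second inequality.

To find a solution we use the continuity method, with the data
\[
g_s=\exp_g\big(-(1-s)\lambda^{-1}\tau(g)\big),\qquad s\in[0,1].
\]
For $s=0$, the map $u=g$ is a solution. The linearization at any solution is strongly elliptic and self-adjoint, and the second variation in a direction $\phi$ is at least $\lambda\|\phi\|_{L^2}^2$. So the set of $s$ for which a solution exists is open.

By minimality and \eqref{crude}, $\dist(u,g)$ and $|du|$ are bounded uniformly in $s$. In view of Schauder estimates, closedness will follow from a bound on $|\nabla du|$. Suppose that there is none. Rescale domain and target by the factor $\max|\nabla du|$ around a point where this maximum is attained. By Schauder estimates, a subsequence converges in $C^2_{loc}$ to an entire solution $U\colon\R^m\to\R^{\dim\N}$ of
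\[
\dv\frac{DU}{(\eps^2+|DU|^2)^{1/2}}=0,\qquad\sup|DU|<\infty,\quad|D^2U(0)|=1 .
\]
Outside the range of $DU$ we can alter the integrand so that it is a smooth function of $|DU|^2$, uniformly convex in $DU$ and quadratic at infinity. For such systems, Uhlenbeck's theorem \cite{Uh} gives an interior $C^{1,\beta}$ bound in terms of the $W^{1,2}$ norm. Applying it to $(U(Rx)-U(0))/R$ with $R\to\infty$, we find that $DU$ is constant, a contradiction.
\end{proof}

\section{The H\"older bound}\label{sec-holder}

\begin{prop}\label{holder}
There are $c\in\,]0,1]$ and $C>0$ such that every admissible map satisfies
\begin{equation}\label{higher}
\int_{B_R}v^{1+c}\le CR^{m-1}\qquad\text{for all balls }B_R\subset\M .
\end{equation}
Consequently, admissible maps are bounded in $W^{1,1+c}$ and in $C^{0,\beta}$ with $\beta=\frac c{1+c}$.
\end{prop}

\begin{proof}
For $s>0$ we put
\[
\mu(s)=\int_{\{w>s\}}v(1+S^2),\qquad\varrho(s)=\sup_{B_R}R^{1-m}\int_{B_R\cap\{w>s\}}v .
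\]
By Lemma \ref{morrey}, $\varrho(s)\le C$. Testing \eqref{bochner} with non-decreasing functions of $w$ that approximate $\mathbf 1_{\{w>s\}}$, we get
\begin{equation}\label{cacc}
\mu(s)\le C\int_{\{w>s\}}v\le C .
\end{equation}
We shall prove that $\mu$ decays exponentially. Fix a smooth non-decreasing $\Phi$ with $\Phi=0$ on $]-\infty,0]$ and $\Phi=1$ on $[1,\infty[$. Let $q=\Phi(w-s)$ and $\Delta=\mu(s)-\mu(s+1)$. By Lemma \ref{algebra}, $|\nabla q|_A\le CS\,\mathbf 1_{\{s<w<s+1\}}$. Hence
\begin{equation}\label{strip}
\int v\big(|\nabla q|_A^2+(1+S)|\nabla q|_A\big)\le C\Delta .
\end{equation}

\medskip\noindent{\it Step 1. A Hardy inequality.}
We recall the trace inequality of Meyers and Ziemer \cite{MZ}. If a measure $\nu$ satisfies $\nu(B_R)\le\varrho R^{m-1}$ for all balls, then $\int|\varphi|\,d\nu\le C\varrho\int(|\nabla\varphi|+|\varphi|)$ for all Lipschitz $\varphi$. Let $p\ge0$ be Lipschitz and vanish on $\{w\le s\}$. Taking $\nu$ with density $v\mathbf 1_{\{w>s\}}$ and $\varphi=(p\ell)^2$, we obtain
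\[
\int p^2\ell^2v\le C\varrho(s)\int p\ell\,|\nabla(p\ell)|+Ce^{-s}\int p^2\ell^2v .
\]
From now on $s$ exceeds a large constant. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{hardy}
\int p^2\ell^2v\le C\varrho(s)^2\int\frac{|\nabla(p\ell)|^2}{v}.
\end{equation}
By Lemma \ref{algebra}, $|\nabla(q\ell)|\le v|\nabla q|_A+3qvS$. So the choice $p=q$ yields
\begin{equation}\label{hardy1}
\int q^2\ell^2v\le C\varrho(s)^2\mu(s).
\end{equation}

\medskip\noindent{\it Step 2. Smallness of $\ell$.}
Let $a\in\,]0,\frac13[$ and $\theta=1/|\log a|$, so that $a\le\theta\le1$. Let $\chi(t)$ equal $1$ for $t\le a^2$, vanish for $t\ge a$, and be linear in $\log t$ in between. Then $t|\chi'(t)|\le\theta$, and $p=q\chi(\alpha)$ satisfies
\[
\alpha|\nabla p|\le|\nabla q|_A+\theta qS .
\]
We test the first inequality in \eqref{bochner2} with $p^2$. Using $|X|\le Cv\alpha S$ and \eqref{strip}, we find
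\[
\int p^2vP^2\le C\int vS\alpha|\nabla p|+Ca\mu(s)\le C\Delta+C\theta\mu(s).
\]
By \eqref{hardy} and the second inequality in \eqref{bochner2},
\[
\int p^2\ell^2v\le C\int v\big(\alpha^2|\nabla p|^2+p^2P^2+a^2p^2S^2\big)\le C\Delta+C\theta\mu(s).
\]
Where $\alpha\le a^2$ we have $p=q$. Where $\alpha>a^2$ and $q>0$ we have $\ell\ge a^2e^s$, and there we use \eqref{hardy1}. Altogether,
\begin{equation}\label{small}
\int q^2v\ell\le C\big(\Delta\,\mu(s)\big)^{1/2}+C\big(\theta^{1/2}+a^{-2}e^{-s}\big)\mu(s).
\end{equation}

\medskip\noindent{\it Step 3. Decay.}
By \eqref{cacc}, Lemma \ref{poincare} applied to $q^2$, and \eqref{strip},
\[
\mu(s+1)\le C\int q^2v\le C\Delta+C\int q^2v\ell .
\]
We insert \eqref{small} and use Young's inequality. Choosing first $a$ small and then $s_0$ large, we arrive at
\[
\mu(s+1)\le C_0\big(\mu(s)-\mu(s+1)\big)+\tfrac12\mu(s)\qquad\text{for }s\ge s_0 .
\]
As in Widman's hole-filling argument \cite{Wi}, we rewrite this as $\mu(s+1)\le\frac{C_0+1/2}{C_0+1}\mu(s)$. Hence $\int v^{1+c}\le C$ for some $c>0$, and Lemma \ref{morrey} gives \eqref{higher}. By H\"older's inequality, $\int_{B_R}|du|\le CR^{m-1+\beta}$. Morrey's Dirichlet growth theorem completes the proof.
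\end{proof}

\section{The Lipschitz bound}\label{sec-lip}

\begin{prop}\label{lipbound}
If $\M'$ contains no compact minimal set and $\delta$ is small enough, then every admissible map satisfies $v\le C$.
\end{prop}

\begin{proof}
Cover $\N$ by finitely many balls $B_{r_0/2}(y)$. For each of them let $U=u^{-1}(B_{r_0}(y))$, and take $\eta\in C_c^\infty(B_{r_0}(y))$ with $0\le\eta\le1$ and $\eta=1$ on $B_{r_0/2}(y)$.

Let $\Lambda>0$. By Lemmata \ref{fibres} and \ref{barrier}, applied on each component, there is a smooth $h$ on $U$ with $|h|+|\nabla h|\le L=L(\Lambda)$ whose Hessian has trace at least $\Lambda$ on every hyperplane. Its full trace is then at least $\Lambda$ too. Since
\[
A=\sum_j\sigma_j(I-e_j\otimes e_j)+\Big(1-\sum_j\sigma_j\Big)I,
\]
we have $A_{ij}h_{ij}\ge\Lambda$. We fix $\Lambda$ large and require $\delta L\le1$. By Lemma \ref{first}, $W=w+h$ then satisfies
\begin{equation}\label{strict}
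\dv(vA\nabla W)\ge v(1+S^2)\qquad\text{in }U .
\end{equation}

\medskip\noindent{\it Step 1. Bounds in every $L^p$.}
We test \eqref{strict} with $\Phi(W-s)\eta(u)$ and drop the term with $\Phi'$, which has a favourable sign. By Lemma \ref{algebra}, $|\nabla W|_A\le C(1+S)$ and $|\nabla(\eta(u))|_A\le C\ell$. Summing over the balls, we get
\[
\int_{\{w>s+L+1\}}v\le C\int_{\{w>s-L\}}v(1+S)\ell .
\]
By \eqref{higher}, $\varrho(s)\le Ce^{-cs}$. Hence \eqref{cacc}, \eqref{hardy1} and the Cauchy--Schwarz inequality give
\[
\mu(s+L+1)\le Ce^{-cs}\mu(s-L-1)
\]
for large $s$. So $\mu$ decays faster than any exponential, and $\|v\|_{L^p}\le C_p$ for all $p<\infty$.

\medskip\noindent{\it Step 2. De Giorgi iteration.}
Let $Q=W+\log\eta(u)$. For $k\ge0$ the function $Q_k=(Q-k)_+$ is Lipschitz with compact support in $U$. On $\{Q>k\}$ we have $w>k-L$ and $1/\eta(u)\le e^Lv$, so that $|\nabla\log\eta(u)|_A\le Cv\ell$. Testing \eqref{strict} with $Q_k$ and using Young's inequality, we obtain
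\[
\int v|\nabla Q_k|_A^2+\int Q_kv(1+S^2)\le CJ(k),\qquad J(k):=\int_{\{Q>k\}}v^3\ell^2 .
\]
Let $t\in\,]0,1]$, $q=\min(1,Q_{k+t}/t)$ and $m'=\frac m{m-1}$. By the Sobolev inequality and Lemma \ref{algebra},
\[
\|q\ell\|_{L^{m'}}\le C\int v\big(|\nabla q|_A+q(1+S)\big)\le C\int_{\{Q>k+t\}}v\big(|\nabla q|_A^2+1+S^2\big)\le Ct^{-2}J(k).
\]
Fix $b\in\,]1,m'[$. As $\ell\le v$ and $b<2$, we have $v^3\ell^2\le v^{5-b}\ell^b$. H\"older's inequality and Step 1 now yield
\[
J(k+2t)\le C\|q\ell\|_{L^{m'}}^b\le Ct^{-2b}J(k)^b .
\]
Step 1 also gives $J(k)\le Ce^{-k}$. Since $b>1$, iteration along the levels $k_0+1-2^{-j}$ shows that $J(k_0+1)=0$ for a sufficiently large constant $k_0$. As $\ell>0$, this means that $Q\le k_0+1$. Hence $w\le C$ on $u^{-1}(B_{r_0/2}(y))$.
\end{proof}

\section{Convergence of the flow}\label{sec-flow}

Here we prove Theorem \ref{main}. Let $\K$ be the closure in $C(\M,\N)$ of the set of admissible maps. By Proposition \ref{holder}, $\K$ is compact and bounded in $C^{0,\beta}\cap W^{1,1+\beta}$.

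\medskip\noindent{\it Step 1. Existence.}
Suppose that $\lambda_j\to0^+$ and that $g_j\in\X$ are smooth, with
\begin{equation}\label{data}
\TV[g_j]\le E_*+1,\qquad\lambda_j\|dg_j\|_{L^\infty}\le\kappa_0+1 .
\end{equation}
For instance, $g_j$ may be independent of $j$. Let $u_j$ be given by Proposition \ref{exist} for $g_j$, $\lambda_j$ and $\eps_j=\lambda_j^2$; in this section $j$ labels sequences. For large $j$ we have $\mathcal F[u_j]\le\mathcal F[g_j]\le E_*+2$. Hence the functions $|\tau_j|=\lambda_j\dist(u_j,g_j)$ tend to zero in $L^2$. They are uniformly Lipschitz by \eqref{crude}, so they tend to zero uniformly. Together with \eqref{crude}, this shows that $u_j$ is admissible for large $j$.

Along a subsequence, $u_j\to u_*\in\K$ uniformly and weakly in $W^{1,1+\beta}$, as maps into $\N$, and $Z_j\to Z$ weakly-$*$ in $L^\infty$. The limit $Z$ is tangent to $\N$ along $u_*$, and $|Z|\le1$. The normal part of $\dv Z_j$ is bounded by $C|du_j|$, so $\dv Z_j\rightharpoonup\dv Z$ in $L^{1+\beta}$. It follows that $\pi_{u_*}(\dv Z)=0$. Furthermore, $\la Z_j,du_j\ra\ge|du_j|-\eps_j$, whence
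\[
\int\la Z,du_*\ra=-\lim\int u_j\cdot\dv Z_j=\lim\int\la Z_j,du_j\ra\ge\int|du_*| .
\]
Thus $u_*$ is $1$-harmonic.

If $u\in\X$ is any $1$-harmonic map and $g\in\X\cap W^{1,1}$, then $Y(u,g)$ is continuous and of class $W^{1,1}$, so it can be used as a test function. By \eqref{convex}, $\TV[u]\le\TV[g]$. This proves (i).

\medskip\noindent{\it Step 2. Convergence in $L^2$.}
Let $u(t)\in\X$ be the lifted regular solution to \eqref{flow}. For $g\in\X\cap W^{1,1}$, \eqref{convex} gives the usual variational inequality of a convex gradient flow (cf.\ \cite{Ma,GLM2}):
\begin{equation}\label{evi}
\frac12\frac{d}{dt}\int\dist(u,g)^2=-\int\la Z,\nabla Y\ra\le\TV[g]-\TV[u].
\end{equation}
So the $L^2$ distance from $u(t)$ to any minimizer is non-increasing, and $\TV[u(t)]-E_*$ is integrable on $]0,\infty[$. Choose $t_j\to\infty$ with $t_j(\TV[u(t_j)]-E_*)\to0$. By mollification, there are smooth $g_j\in\X$ with
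\[
\sup\dist(g_j,u(t_j))\to0,\qquad t_j(\TV[g_j]-E_*)\to0,\qquad\|dg_j\|_{L^\infty}\le\|du(t_j)\|_{L^\infty}+1 .
\]
By \eqref{growth}, condition \eqref{data} holds for large $j$ with $\lambda_j=1/t_j$. The corresponding maps $u_j$ satisfy
\[
\frac12\int\dist(u_j,g_j)^2\le t_j\big(\mathcal F[g_j]-E_*\big)\to0 .
\]
In particular, their lifts stay at bounded $L^2$ distance from a fixed minimizer. By Step 1, a subsequence converges uniformly in $\X$ to a $1$-harmonic map $u_\infty\in\K$. Then $u(t_j)\to u_\infty$ in $L^2$ along this subsequence. By \eqref{evi}, $\dist(u(t),u_\infty)\to0$ in $L^2$ as $t\to\infty$.

\medskip\noindent{\it Step 3. Regularity of all minimizers.}
Let $g$ be a minimizer, and let $u_0$ be smooth and uniformly close to $g$. By \eqref{evi}, the limit $u_\infty\in\K$ of the flow satisfies $\|\dist(u_\infty,g)\|_{L^2}\le\|\dist(u_0,g)\|_{L^2}$. Since $\K$ is compact, $g\in\K$. This proves (ii).

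\medskip\noindent{\it Step 4. Uniform convergence.}
Fix $a>0$ and a smooth $g\in\X$ with $\dist(g,u_\infty)\le a$. Put $D=(a^2+\dist(u,g)^2)^{1/2}$, and let $y_p(t)$ be the $L^p$ norm of $D(t)$ with respect to the normalized volume. In this step, $C\ge1$ may depend on $a$ and $g$, but not on $p$ or $t$. By \eqref{convex} and the first variation of the distance, for $p\ge2$,
\[
\la Z,\nabla(D^{p-2}Y)\ra\ge D^{p-2}\big(|du|-(p-1)|dg|\big)\ge D^{p-2}\big(|\nabla D|-p|dg|\big).
\]
Let $\nu=\frac{2m-1}{2m-2}\in\,]1,\frac32]$, so that $\frac m{m-1}(p-1)\ge\nu p$ for $p\ge2m$. We test \eqref{flow} with $D^{p-2}Y$ and apply the Sobolev inequality to $D^{p-1}$. For $p\ge2m$ this gives
\begin{equation}\label{ode}
y_p'\le Cp-\frac1{Cp}\Big(\frac{y_{\nu p}}{y_p}\Big)^{p-1}.
\end{equation}
By interpolation, $y_{\nu p}/y_p$ is at least a positive power of $y_p/y_2$. As $y_2$ is bounded, \eqref{ode} shows that each $y_p$ is bounded in time. Hence $u(t)\to u_\infty$ in every $L^p$, and
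\begin{equation}\label{start}
\limsup_{t\to\infty}y_p(t)<2a\qquad\text{for every }p<\infty .
\end{equation}

Interpolation also gives $y_{\nu p}/y_p\ge(y_p/y_{p/\nu})^{1/\nu}$, and $(p-1)/\nu\ge1+p/2$ for $p\ge10$. Suppose that $p\ge\max(10,2m)$ and that $y_{p/\nu}\le b$ on $[T,\infty[$ for some $b\in[2a,3a]$. Then $z=y_p/b$ satisfies $z'\le Cp-(Cp)^{-1}z^{1+p/2}$ there. Thus $(z^{-p/2})'\ge\frac1{4C}$ whenever $z^{p/2}\ge2C^2p^2$, and therefore
\[
y_p\le(2C^2p^2)^{2/p}\,b\qquad\text{on }[T+1/p,\infty[ .
\]
We iterate this for $p=\nu^kp_0$, $k\ge1$, starting from \eqref{start} with $b=2a$. The time shifts are summable, and the product of the factors is at most $\frac32$ if $p_0$ is large. So $\sup D(t)\le3a$, and hence $\sup\dist(u(t),u_\infty)\le4a$, for all large $t$. This proves (iii). \qed

\begin{remark}
Step 3 applies equally to any measurable equivariant map $g$ that is an $L^2$ limit of a minimizing sequence in $\X$. Indeed, passing to the limit in the integrated form of \eqref{evi} shows that the distance from $u(t)$ to $g$ is non-increasing. So such limits, which a priori are only of bounded variation, belong to $\K$ as well.
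\end{remark}

\section{Uniqueness}\label{sec-unique}

We turn to Theorem \ref{lip}. All minimizers belong to $\K$, so they are uniformly Lipschitz by Proposition \ref{lipbound}.

Let $K_\N<0$, and let $u^0,u^1\in\X$ be minimizers. Denote by $u^s$ the geodesic homotopy between them, and put $u=u^{1/2}$ and $D=\dist(u^0,u^1)$. At almost every point, the components of $J(s)=du^s$ are Jacobi fields, so $|J|$ is convex in $s$. By minimality, $|J|$ is affine in $s$ almost everywhere, and $u$ is a minimizer.

Consider such a point with $D>0$. Let $T$ be the unit tangent of $s\mapsto u^s$, so that $dD=\la J',T\ra$. If $J(\frac12)=0$, then $J\equiv0$ and $dD=0$. Otherwise, at $s=\frac12$,
\[
0=|J|\,|J|''=|J'|^2-\frac{\la J,J'\ra^2}{|J|^2}-D^2\la R^\N(J_i,T)T,J_i\ra .
\]
So $J'$ is a multiple of $J$, and each $J_i$ is a multiple of $T$. In both cases,
\begin{equation}\label{rankone}
du=\xi\otimes T\quad\text{and}\quad dD\in\R\,\xi\qquad\text{for some covector }\xi .
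\end{equation}

Let $A=I-du^*du/|du|^2$ where $du\ne0$, and $A=0$ elsewhere. Composing $u$ with flows on $\M$, we get $\int|du|A_{ij}\nabla_iX_j=0$ for all smooth, and hence all Lipschitz, vector fields $X$. Let $0\le\eta\in C_c^\infty(B_{r_0/2}(y))$. Since $u$ is a uniform limit of admissible maps, Lemmata \ref{fibres} and \ref{barrier} give a function $h$ near the support of $\eta(u)$ whose Hessian has trace at least $1$ on every hyperplane. Take $X=D\,\eta(u)\nabla h$. By \eqref{rankone}, $A\nabla(D\,\eta(u))=0$ almost everywhere. Therefore
\[
0=\int|du|\,D\,\eta(u)A_{ij}h_{ij}\ge\int|du|\,D\,\eta(u).
\]
As $y$ and $\eta$ are arbitrary, $du=0$ almost everywhere on $\{D>0\}$. By \eqref{rankone}, $D$ is constant. If $D>0$, then $u$ is constant, which is impossible because $f$ is not null-homotopic. Hence $u^0=u^1$. \qed

\section{The case where the fundamental group has several ends}\label{sec-ends}

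This section contains the proof of Theorem \ref{sharp}. The argument in Step 1 of Section \ref{sec-flow} that $1$-harmonic maps are minimizers does not use irreducibility. So it suffices to find a metric with no minimizer. We regard $G=\pi_1(\M)$ as a subgroup of $\pi_1(\N)$. It is torsion-free, so by Stallings' theorem \cite{St} it is either $\mathbb Z$ or a non-trivial free product. In particular, $m\ge3$.

\medskip\noindent{\it Step 1. A hypersurface.}
We claim that there is a closed, connected, two-sided hypersurface $\Sigma\subset\M$, with $\pi_1(\Sigma)\to G$ trivial, such that one of the following holds:
\begin{itemize}
\item[(I)] $\Sigma$ does not separate $\M$;
\item[(II)] $\Sigma$ separates $\M$ and induces a splitting $G=G_-*G_+$, with $G_+\ne1$ and $G_-$ not cyclic.
\end{itemize}
Realize $G$ as the fundamental group of a wedge of circles if $G$ is free, and of two non-contractible aspherical complexes joined by an edge otherwise. Take a map from $\M$ to this space that induces an isomorphism on $\pi_1$ and is transverse to the midpoint of a circle, or of the joining edge. The components of the preimage of this point are two-sided, and their fundamental groups map trivially to $G$. If $G$ is free, their union is not null-homologous, so one of them satisfies (I). Suppose that $G$ is not free and that all components separate. By van Kampen's theorem, $G$ is the free product of the images of the fundamental groups of the complementary pieces. Each image is conjugate into a proper free factor, so at least two are non-trivial. A component separating two such pieces satisfies (II).

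In case (II), we choose non-trivial $b_\pm\in G_\pm$ with disjoint axes in $\widetilde\N$, as follows. Recall that the stabilizer of an axis is infinite cyclic and that its translates form a locally finite family. Fix $b_+$. Since $G_-$ is torsion-free and not cyclic, the axis of a non-trivial element of $G_-$ has infinitely many $G_-$-translates. If all of them met the axis of $b_+$, two of them would differ by a power $b_+^k\ne1$. Then $G_-\cap b_+^kG_-b_+^{-k}\ne1$, which is impossible in a free product.

Disjoint lifts of closed geodesics are at positive distance, and the displacement of $b_\pm$ equals the translation length $|b_\pm|$ only on the axis. Hence
\begin{equation}\label{gap}
\inf_{y\in\widetilde\N}\big(\dist(y,b_-y)+\dist(y,b_+y)\big)>|b_-|+|b_+| .
\end{equation}

\medskip\noindent{\it Step 2. Minimizers are constant on a long neck.}
Fix a metric $\gamma_\Sigma$ on $\Sigma$ that has unit volume and is flat on some open set. Let $C_\Sigma$ be a constant in the Poincar\'e inequality
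\[
\int_\Sigma\int_\Sigma\dist(u(x),u(x'))\le C_\Sigma\int_\Sigma|du|
\]
for maps into $\widetilde\N$, and let $L=4C_\Sigma$. Suppose that a collar $\mathcal C=\Sigma\times[-L-1,L+1]$ of $\Sigma$ carries the metric
\begin{equation}\label{neck}
dt^2+a(t)^{2/(m-1)}\gamma_\Sigma,
\end{equation}
where $a=1$ for $|t|\ge1$, and $a$ attains its minimum $\theta\in\,]0,\frac12]$ only at $t=0$. We claim that any minimizer $u$ is constant on $\mathcal C$.

The restriction of $u$ to $\mathcal C$ lifts to $\widetilde\N$. For $x'\in\Sigma$ and $\xi\in\,]1,L+1[$, put $y_\pm=u(x',\pm\xi)$. Replace $u$ by $y_\pm$ on the two halves of $\mathcal C$, interpolating along geodesics in thin layers at $t=0$ and $t=\pm(L+1)$. As the layers shrink, minimality gives
\[
\int_{\mathcal C}|du|\le\sum_\pm\int_\Sigma\dist\big(u(x,\pm(L+1)),y_\pm\big)\,dx+\theta\dist(y_-,y_+).
\]
Let $\chi(t)=\min\big(1,(L+1-|t|)^2/L^2\big)$. We average over $x'$, and over $\xi$ with density $-\chi'(\xi)$. In the first two terms we use the triangle inequality through $u(x,\pm\xi)$. The result is
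\[
\iint a\,|du|\,dx\,dt\le\iint\Big(\big(1-(1-\theta)\chi\big)|\partial_tu|+C_\Sigma|\chi'|\,|d_\Sigma u|\Big)dx\,dt .
\]
For $0<|t|<1$, the integrand on the right is $\theta|\partial_tu|$, and $\theta<a(t)$. For $1<|t|<L+1$ we have $a=1$ and
\[
\big(1-(1-\theta)\chi\big)^2+C_\Sigma^2\chi'^2\le(1-\chi/2)^2+\chi/4<1 .
\]
So $du=0$ almost everywhere in $\mathcal C$, as claimed.

\medskip\noindent{\it Step 3. Choice of the metric.}
We form a closed set $\mathcal H\subset\M$ by attaching embedded $1$-handles to $\mathcal C$. In case (I), we use one handle that joins the two ends of $\mathcal C$. In case (II), we use one handle at each end, representing $b_-$ and $b_+$. Choose a metric on $\M$ that equals $dt^2+\gamma_\Sigma$ on $\mathcal C$ and makes the handles Euclidean cylinders, with cross-sections of the same volume $\varsigma$.

We modify it to a sequence of metrics $\gamma_k$. On $\mathcal C$ we use \eqref{neck} with $a_k\le1$ and $a_k\to0$ on $]-1,1[$. Outside $\mathcal H$ we multiply the metric by a smooth factor with values in $]0,1]$, which equals $1$ on $\mathcal H$ and tends to $0$ elsewhere.

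Since $\widetilde\N$ is contractible, equivariant maps can be extended from the preimage of $\mathcal H$. So there is a Lipschitz map $g$ homotopic to $f$ with the following properties. On $\mathcal C$, it depends only on $t$ and is locally constant for $|t|\ge1$. In case (I), it is constant on the handle. In case (II), it runs on each handle along the closed geodesic of $b_\pm$, and is constant on cross-sections. As $k\to\infty$, the total variation of $g$ with respect to $\gamma_k$ tends to $0$ in case (I), and to $\varsigma(|b_-|+|b_+|)$ in case (II).

Suppose that $u$ is a minimizer for $\gamma_k$. By Step 2, it is constant on $\mathcal C$. In case (I), a loop through the handle crosses $\Sigma$ once, so it represents some $b\ne1$. Integrating along the handle, we get $\TV[u]\ge\varsigma|b|$. In case (II), the same argument shows that $\TV[u]$ is at least $\varsigma$ times the left-hand side of \eqref{gap}. In both cases $\TV[u]>\TV[g]$ for large $k$, a contradiction. \qed

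\section*{Appendix: Technical lemmata}

\begin{applemma}\label{hodge}
For every compact $K\subset\M'$ there is a compact $K'\subset\M'$ with the following property. For each $\theta>0$ there is $C_\theta$ such that, for every smooth $1$-form $\omega$ supported in $K$, some smooth function $\Theta$ supported in $K'$ satisfies
\[
\|\omega-d\Theta\|_{L^1}\le\theta\|\omega\|_{L^1}+C_\theta\|d\omega\|_{L^1}.
\]
\end{applemma}

\begin{proof}
Let $K_1$ be a smooth compact domain containing $K$ in its interior. Let $K'$ be the union of $K_1$ and the bounded components of its complement. We use de Rham's regularization \cite{dR}:
\[
\omega=R\omega+dT\omega+Td\omega,\qquad dR\omega=Rd\omega .
\]
Here $R$ and $T$ map smooth forms supported in $K$ to smooth forms supported in $K_1$. Moreover, $T$ is bounded in $L^1$, and $R$ is bounded from $L^1$ to every $C^k$. Explicitly, embed $\M'$ in a Euclidean space, with nearest point projection $\Pi$. Then $R$ is a smooth average, over small vectors $y$, of the pull-backs by $x\mapsto\Pi(x+y)$, and $T$ comes from the homotopies $\Pi(x+ty)$.

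If the claim fails, there are $\omega_j$ with $\|\omega_j\|_{L^1}=1$ and $\|d\omega_j\|_{L^1}\to0$, whose $L^1$ distance from $\{d\Theta:\operatorname{supp}\Theta\subset K'\}$ is at least $\theta$. A subsequence of $R\omega_j$ converges smoothly to a closed form supported in $K_1$. Since $H^1_c(\M';\R)=0$, this form equals $d\Theta_\infty$ for a compactly supported $\Theta_\infty$. Being locally constant outside $K_1$, $\Theta_\infty$ is supported in $K'$. Then $\omega_j-d(\Theta_\infty+T\omega_j)\to0$ in $L^1$, a contradiction.
\end{proof}

The last lemma is an instance of the duality used by Harvey and Lawson \cite{HL}.

\begin{applemma}\label{barrier}
If a compact set $K\subset\M'$ contains no minimal set, then there is $h\in C^\infty(\M')$ whose Hessian has trace at least $1$ on every tangent hyperplane at every point of $K$.
\end{applemma}

\begin{proof}
Let $\mathcal G$ be the compact space of tangent hyperplanes over $K$. Suppose that the claim fails. Then the subspace of $C(\mathcal G)$ formed by the functions $\Pi\mapsto\tr_\Pi\nabla^2h$ contains no strictly positive function. By the Hahn--Banach theorem, it is annihilated by a probability measure $V$ on $\mathcal G$. We show that the projection $\Sigma\subset K$ of the support of $V$ is minimal.

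If not, some $h|_\Sigma$ has a local maximum at a point $x$ near which $\tr_\Pi\nabla^2h>0$ for all $\Pi$. Subtracting $\dist(\cdot,x)^4$, we may assume that the maximum is strict. Take $t$ slightly below $h(x)$, and a smooth convex $\phi$ with $\phi=0$ on $]-\infty,t]$ and $\phi'>0$ on $]t,\infty[$. For a suitable cut-off $\zeta$ equal to $1$ near $x$, the function $\tr_\Pi\nabla^2(\zeta\phi(h))$ is non-negative over $\Sigma$ and positive near $x$. So its integral with respect to $V$ is positive, a contradiction.
\end{proof}

\end{document}
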